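\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\title{On zero-sum square submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an integer $q\ge2$ and a positive multiple $k$ of $q$, let $M(q,k)$ be the least $m$ such that every $m\times m$ matrix over $\Z_q$ has a $k\times k$ submatrix in which each row and each column sums to zero. In 2002, Balister, Caro, Rousseau and Yuster conjectured that $\liminf_{k}M(p,k)/k$ is finite for every prime $p$, and they verified this for $p=2$ and $p=3$.

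We prove the conjecture in a stronger form: $M(q,k)\le(2q)^{2q^2}k$ for every $q\ge2$ and every multiple $k$ of $q$. For primes we show that $M(p,k)\le C^pk$ with an absolute constant $C$, which is best possible apart from the value of $C$. We also determine, up to a factor depending only on $q$, how many columns are needed when the matrix has only $k+j$ rows, where $j\le k$.
\end{abstract}

\section{Introduction}

Zero-sum Ramsey problems ask how large a structure labelled by $\Z_q$ must be before it contains a prescribed substructure whose labels cancel. The model result is the Erd\H{o}s--Ginzburg--Ziv theorem~\cite{EGZ}, and the graph version goes back to Bialostocki and Dierker~\cite{BD}; the early work is surveyed in~\cite{CaroSurvey}. For a complete bipartite target, one usually requires the total of all edge labels to be zero. This was studied by Caro~\cite{CaroBip} for bipartite hosts and by Chi and He~\cite{ChiHe} for complete hosts. Here we require the labels to cancel at every vertex, a condition that is most easily stated for matrices.

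Let $q\ge2$. A matrix over $\Z_q$ is \emph{zero-sum} if each of its rows and each of its columns has sum $0$. A submatrix is obtained by selecting any set of rows and any set of columns. For a positive multiple $k$ of $q$, let $M(q,k)$ be the least $m$ such that every $m\times m$ matrix over $\Z_q$ has a zero-sum $k\times k$ submatrix. The all-ones matrix shows that the condition $q\mid k$ cannot be dropped, and the identity matrix of order $2k-1$ shows that $M(q,k)\ge2k$.

This function was studied by Balister, Caro, Rousseau and Yuster~\cite{BCRY}. They proved that $\limsup_k M(2,k)/k\le4$, that $\liminf_k M(3,k)/k\le20$, and that
\begin{equation}\label{eq:bcry}
    M(q,k)\ge\frac{\sqrt2}{2e}\,e^{q/(2e)}\,k .
\end{equation}
They conjectured that $\liminf_k M(p,k)/k$ is finite for every prime $p$. Alon, Litsyn and Yuster~\cite{ALY} returned to the problem, and showed that $\liminf_k M(2,k)/k<3.836$ and $M(p,k)\le p^{(1+o(1))k/\ln k}$. To our knowledge, the conjecture has remained open for every prime $p\ge5$, and no linear bound valid for all $k$ was known for any $q\ge3$.

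The difficulty appears once the $k$ rows have been chosen. The columns then form a sequence in $\Z_q^k$, from which exactly $k$ terms with sum zero must be selected. For $q=2$, a theorem of Enomoto, Frankl, Ito and Nomura~\cite{EFIN} applies. For a prime $p$, Olson's theorem~\cite{Olson} gives a zero-sum subsequence, but only of length at most $(p-1)k+1$, and results on prescribed lengths such as~\cite{He} concern lengths at least this large. Shorter zero-sum subsequences can be obtained from sunflowers of subsets with a common sum, a device used by Erd\H{o}s and S\'ark\"ozy~\cite{ES92}. The tools available for this are the sunflower bound of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}, and the recent proof of the Erd\H{o}s--Szemer\'edi sunflower conjecture by Buci\'c, He and Lee~\cite{BHL}. These statements do not prescribe the size of the petals, so by themselves they do not produce a square submatrix.

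Our first result settles the conjecture. It applies to composite moduli as well, and to every admissible $k$.

\begin{theorem}\label{thm:general}
    Let $q\ge2$ and let $k$ be a positive multiple of $q$. Every matrix over $\Z_q$ with $2k$ rows and $(2q)^{2q^2}k$ columns has a zero-sum $k\times k$ submatrix. In particular,
    \[
        M(q,k)\le(2q)^{2q^2}k .
    \]
\end{theorem}

For comparison, the pigeonhole principle gives only $M(q,k)\le kq^{k+q-1}$. To see this, keep $k+q-1$ rows. Among $kq^{k+q-1}$ columns, some $k$ agree on these rows, and the Erd\H{o}s--Ginzburg--Ziv theorem selects $k$ rows on which their common column sums to zero. Each selected row is constant on the $k$ columns, so it also sums to zero.

For prime moduli, a $p$-adic version of the argument gives the correct order of the exponent.

\begin{theorem}\label{thm:prime}
    For every prime $p$ and every positive multiple $k$ of $p$,
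    \[
        M(p,k)\le2^{54p}k .
    \]
\end{theorem}

Together with \eqref{eq:bcry} and $M(p,k)\ge2k$, this shows that $M(p,k)=e^{\Theta(p)}k$. We have not optimized the constants. For $q=2$, and for the lower limit when $q=3$, the constants in~\cite{BCRY,ALY} are much smaller than ours. We do not know whether a bound $C^qk$ holds for all composite $q$.

Theorem~\ref{thm:general} uses few rows, and one may ask what happens with still fewer. Let $N_q(k,j)$ be the least $N$ such that every $(k+j)\times N$ matrix over $\Z_q$ has a zero-sum $k\times k$ submatrix, and put $N_q(k,j)=\infty$ if there is no such $N$.

\begin{theorem}\label{thm:rows}
    For every $q\ge2$ there is a constant $C_q$ with the following property. Let $k$ be a positive multiple of $q$. Then $N_q(k,j)=\infty$ for $0\le j\le q-2$, and
    \[
        \frac{k^q}{11\,j^{q-1}}\le N_q(k,j)\le C_q\,\frac{k^q}{j^{q-1}}
        \qquad\text{for }q-1\le j\le k .
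    \]
\end{theorem}

The proofs share two ideas with the paper of Chi and He~\cite{ChiHe}. The first is to assemble the zero-sum set from blocks of $q$ elements, on which a repeated value cancels. The second is their signed count \cite[Lemma~5.2]{ChiHe}, an argument of Chevalley--Warning type that we adapt in Lemma~\ref{lem:signed}: a polynomial of low degree has vanishing alternating sum over a cube, so a trivial solution cannot be the only solution. In our setting the natural polynomial has far too large a degree. We therefore count with weights, chosen by linear algebra to lower the degree. The signed count then shows that more than half of the relevant lengths occur, and two disjoint sets with this property give the exact length $k$.

Several other ingredients have known sources. Choosing one side of the matrix first and then the other follows~\cite{BCRY,ALY}. The dimension count in Proposition~\ref{prop:weights} is in the tradition of Frankl and Wilson~\cite{FW} and of Naslund and Sawin~\cite{NS}. The sets found in Lemma~\ref{lem:columns} form a sunflower, so that lemma is a relative of the theorem in~\cite{BHL}, and we claim no priority for the existence of such sunflowers. For Theorem~\ref{thm:prime} we use Olson's group ring method~\cite{Olson}, with higher powers of $p$ as in Ax~\cite{Ax} and Wilson~\cite{Wilson}. Counting monomials of degree $O(k)$ in place of all of $\Z_p^k$ is as in Zakharov~\cite{Zakharov}. The upper bounds use no outside results other than those in Lemma~\ref{lem:classical}.

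Section~\ref{sec:defs} fixes the notation and collects general lemmas, and Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:general}. In Section~\ref{sec:sharp} we derive Theorems~\ref{thm:prime} and~\ref{thm:rows} from three further lemmas, which are proved in Section~\ref{sec:lemmas}.

\section{Definitions and lemmas}\label{sec:defs}

From now on, $q\ge2$ and $w\ge1$ are integers and $k=qw$. We write $\binom Vw$ for the family of $w$-subsets of $V$, and $\one[\cdot]$ for the indicator of a condition. For a prime $p$, let $\nu_p$ be the $p$-adic valuation on $\Q$, with $\nu_p(0)=\infty$, and let $\Z_{(p)}=\{x\in\Q:\nu_p(x)\ge0\}$.

Let $(a_v)_{v\in V}$ be a sequence in $\Z_q^k$. For $X\subseteq V$ put $\sigma(X)=\sum_{v\in X}a_v$, and call $X$ \emph{zero-sum} if $\sigma(X)=0$. Let $n(q,k)$ be the least $n$ such that every sequence of length $n$ in $\Z_q^k$ has a zero-sum set of size $k$.

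We say that $V$ is \emph{rich} if, for at least $w/2+1$ values $t\in\{0,1,\dots,w\}$, it has a zero-sum subset of size $qt$. Suppose that $V_1$ and $V_2$ are disjoint rich sets, with sets of such values $Z_1$ and $Z_2$. Since $|Z_1|+|Z_2|>w+1$, there is $t\in Z_1$ with $w-t\in Z_2$. Thus $V_1\cup V_2$ has a zero-sum subset of size $k$. Consequently,
\begin{equation}\label{eq:halves}
    \text{if every sequence of length $n$ in $\Z_q^k$ is rich, then }n(q,k)\le2n .
\end{equation}

We need two classical results.

\begin{lemma}[Erd\H{o}s--Ginzburg--Ziv~\cite{EGZ}; Cauchy--Davenport~\cite{Davenport}]\label{lem:classical}
    \leavevmode
    \begin{enumerate}[label=\upshape(\roman*)]
        \item If $q\mid\ell$, then among any $\ell+q-1$ elements of $\Z_q$ there are $\ell$ with sum zero.
        \item If $p$ is prime and $A_1,\dots,A_n\subseteq\Z_p$ are nonempty, then
        \[
            |A_1+\dots+A_n|\ge\min\Bigl\{p,\ 1+\sum_i(|A_i|-1)\Bigr\}.
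        \]
    \end{enumerate}
\end{lemma}

For a finite set $Y$ and a function $P\colon2^Y\to\Q$, put $\widehat P(J)=\sum_{I\subseteq J}P(I)$. M\"obius inversion gives
\begin{equation}\label{eq:mobius}
    P(I)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\widehat P(J).
\end{equation}
If $Q(I)$ is a polynomial of degree less than $|J|$ in the variables $\one[y\in I]$, then
\begin{equation}\label{eq:alternating}
    \sum_{I\subseteq J}(-1)^{|I|}Q(I)=0,
\end{equation}
because every monomial misses some $y\in J$, and the terms for $I$ and $I\triangle\{y\}$ cancel. The following lemma is the form of the signed count that we use.

\begin{lemma}\label{lem:signed}
    Let $(a_v)_{v\in V}$ be a sequence in $\Z_q^k$, let $p$ be a prime, and let $Y$ be a $w$-set. Suppose that $P\colon2^Y\to\Q$ satisfies the following conditions.
    \begin{enumerate}[label=\upshape(\alph*)]
        \item $P(\emptyset)=1$.
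        \item If $P(I)\ne0$, then $V$ has a zero-sum subset of size $q|I|$.
        \item $\nu_p(\widehat P(J))>\nu_p(w!)$ for every $J\subseteq Y$ with $|J|>w/2$.
    \end{enumerate}
    Then $V$ is rich.
\end{lemma}

\begin{proof}
    Let $Z=\{|I|:I\ne\emptyset,\ P(I)\ne0\}$. By (b), and since the empty set is zero-sum, it suffices to show that $|Z|\ge w/2$. Suppose that $|Z|<w/2$, and put $F(x)=\prod_{t\in Z}(t-x)$. Only $I=\emptyset$ contributes to $\sum_IP(I)F(|I|)$. Hence (a) and \eqref{eq:mobius} give
    \[
        F(0)=\sum_{I\subseteq Y}P(I)F(|I|)=\sum_{J\subseteq Y}c_J\,\widehat P(J),
        \qquad\text{where }
        c_J=\sum_{K\subseteq Y\setminus J}(-1)^{|K|}F(|J|+|K|)\in\Z .
    \]
    If $|J|\le w/2$, then $|Y\setminus J|>\deg F$, so $c_J=0$ by \eqref{eq:alternating}. It follows from (c) that $\nu_p(F(0))>\nu_p(w!)$. This is impossible, since $F(0)=\prod_{t\in Z}t$ divides $w!$.
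\end{proof}

We now turn to the rows. A random $k$-subset $R$ of a finite set $U$ is \emph{$\theta$-good} if
\[
    \Pr\Bigl(\sum_{v\in R}b_v=0\Bigr)\ge\theta\qquad\text{for every }b\in\Z_q^U .
\]

\begin{lemma}\label{lem:reduction}
    Let $\theta>0$. If some set of size at most $k+j$ has a $\theta$-good random $k$-subset, then $N_q(k,j)\le\lceil n(q,k)/\theta\rceil$.
\end{lemma}

\begin{proof}
    Consider a matrix with $k+j$ rows and at least $n(q,k)/\theta$ columns, and let $R$ be a $\theta$-good random set of rows. The expected number of columns that sum to zero on $R$ is at least $n(q,k)$. Fix $R$ for which there are at least this many. Restricted to $R$, these columns form a sequence in $\Z_q^k$, and some $k$ of them have sum zero. Together with $R$ they give a zero-sum $k\times k$ submatrix.
\end{proof}

All our good random sets come from one construction. Given $1\le h\le w$, write $k=k_1+\dots+k_h$, where each $k_i$ is a multiple of $q$ and $q\le k_i\le q\lceil w/h\rceil$. Take disjoint \emph{blocks} $U_1,\dots,U_h$ with $|U_i|=k_i+q-1$. Choose a uniformly random $k_i$-subset $R_i$ of each $U_i$, independently, and put
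\[
    R^{(h)}=R_1\cup\dots\cup R_h .
\]
This is a random $k$-subset of a set of size $k+h(q-1)$. Once $b$ is given, we write $\xi_i=\sum_{v\in R_i}b_v$. By Lemma~\ref{lem:classical}(i), each $\xi_i$ takes the value $0$ with positive probability. The next lemma says that a few of the $\xi_i$ control their sum.

\begin{lemma}\label{lem:control}
    Let $A_1,\dots,A_n\subseteq\Z_q$ be nonempty and let $g\in A_1+\dots+A_n$. There is a set $B\subseteq\{1,\dots,n\}$ with $|B|\le q-1$ such that
    \[
        g-\sum_{i\notin B}x_i\in\sum_{i\in B}A_i\qquad\text{whenever $x_i\in A_i$ for all $i\notin B$.}
    \]
    In particular, if $\zeta_1,\dots,\zeta_n$ are independent, and each $\zeta_i$ lies in $A_i$ and takes every value in $A_i$ with probability at least $\eta$, then $\Pr(\zeta_1+\dots+\zeta_n=g)\ge\eta^{q-1}$.
\end{lemma}

\begin{proof}
    After translating, we may assume that $0\in A_i$ for all $i$. Start with $B=\emptyset$, and keep adding an index to $B$ as long as this enlarges $\Sigma=\sum_{i\in B}A_i$. Initially $\Sigma=\{0\}$, so the process stops with $|B|\le q-1$. At that point $\Sigma+x=\Sigma$ for all $i\notin B$ and $x\in A_i$. Therefore $\Sigma=A_1+\dots+A_n$ contains $g$, and hence also $g-\sum_{i\notin B}x_i$. For the last assertion, condition on the $\zeta_i$ with $i\notin B$.
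\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

We begin by constructing the weights. They are attached to the ways of exchanging part of a fixed $w$-set $Y$ for elements taken from one of $r$ disjoint sets.

\begin{proposition}\label{prop:weights}
    Let $p$ be a prime, and let $r,u,d,m$ be positive integers with $d\le w$ and $m\ge w(ru)^{1/d}$. Let $|V|=w+rm$, and let $f_1,\dots,f_u\colon\binom Vw\to\Z$. Then there are a partition $V=Y\cup W_1\cup\dots\cup W_r$ with $|Y|=w$, and functions $\phi_l\colon\binom{Y\cup W_l}{w}\to\Z_{(p)}$ with $\phi_l(Y)=1$, such that
    \begin{equation}\label{eq:orth}
        \sum_{X\supseteq T}\phi_l(X)f_i(X)=0
    \end{equation}
    for all $l$ and $i$, and all $T\subseteq Y$ with $|T|\le w-d$. Here $X$ ranges over $\binom{Y\cup W_l}{w}$.
\end{proposition}

\begin{proof}
    Fix $S\subseteq V$ with $|S|=w+m$. To each $X\in\binom Sw$ assign the vector
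    \[
        \mathbf v_X=\bigl(f_i(X)\,\one[T\subseteq X]\bigr)_{i,T},
        \qquad 1\le i\le u,\quad T\in\binom S{w-d}.
    \]
    Call $X$ \emph{isolated in $S$} if $\mathbf v_X$ is not a $\Z_{(p)}$-linear combination of the vectors $\mathbf v_{X'}$ with $X'\ne X$. The vectors of the isolated sets are linearly independent over $\Q$. Indeed, dividing a nontrivial relation by a coefficient of least valuation would express one of them as a $\Z_{(p)}$-linear combination of the others. Hence the proportion of isolated sets in $\binom Sw$ is at most
    \[
        u\binom{w+m}{w-d}\Big/\binom{w+m}{w}
        =u\,\frac{w(w-1)\cdots(w-d+1)}{(m+1)(m+2)\cdots(m+d)}
        <u\Bigl(\frac wm\Bigr)^d\le\frac1r .
    \]

    Choose uniformly at random a partition $V=Y\cup W_1\cup\dots\cup W_r$ with $|Y|=w$ and $|W_l|=m$. Conditioned on $Y\cup W_l=S$, the set $Y$ is uniform in $\binom Sw$. By the union bound, there is a partition in which $Y$ is not isolated in any $Y\cup W_l$. For each $l$, we obtain a relation $\sum_X\phi_l(X)\mathbf v_X=0$ over $\Z_{(p)}$ with $\phi_l(Y)=1$. This is \eqref{eq:orth} for all $T\subseteq Y\cup W_l$ of size exactly $w-d$.

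    If $|T|<w-d$, add these identities over all $(w-d)$-subsets of $Y\cup W_l$ that contain $T$. Each $X\supseteq T$ is counted $\binom{w-|T|}{d}>0$ times, so \eqref{eq:orth} holds for $T$ as well.
\end{proof}

Combining these weights with the signed count gives the required selection of columns.

\begin{lemma}\label{lem:columns}
    We have $n(q,k)\le2q^{2q(q-1)+1}k$.
\end{lemma}

\begin{proof}
    Put
    \[
        r=q-1,\qquad u=q^k,\qquad d=\Bigl\lfloor\frac w{2r}\Bigr\rfloor+1,\qquad m=wrq^{2qr}.
    \]
    Then $d\le w$ and $k/d<2qr$, so $m\ge w(ru)^{1/d}$. Moreover, $w+rm\le wq^{2qr+2}=q^{2qr+1}k$. By \eqref{eq:halves}, it suffices to show that every sequence $(a_v)_{v\in V}$ in $\Z_q^k$ with $|V|=w+rm$ is rich.

    Apply Proposition~\ref{prop:weights}, with any prime $p$, to the $u$ functions $X\mapsto\one[\sigma(X)=g]$, where $g\in\Z_q^k$. For $I\subseteq Y$ define
    \[
        P_l(I)=\sum_{X:\ Y\setminus X=I}\phi_l(X)\,\one[\sigma(X)=\sigma(Y)],
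    \]
    where $X$ ranges over $\binom{Y\cup W_l}{w}$. Then $P_l(\emptyset)=1$. If $|J|\ge d$, then \eqref{eq:orth} with $T=Y\setminus J$ gives $\widehat{P_l}(J)=0$. By \eqref{eq:mobius},
    \[
        Q_l(I):=(-1)^{|I|}P_l(I)=\sum_{\substack{J\subseteq Y\\ |J|<d}}(-1)^{|J|}\widehat{P_l}(J)\prod_{y\in J}\one[y\in I]
    \]
    is a polynomial of degree at most $d-1$. Set
    \[
        P(I)=(-1)^{|I|}Q_1(I)\cdots Q_r(I).
    \]
    We check the conditions of Lemma~\ref{lem:signed}. Condition (a) is clear. The product $Q_1\cdots Q_r$ has degree at most $r(d-1)\le w/2$. Thus \eqref{eq:alternating} gives $\widehat P(J)=0$ for $|J|>w/2$, which proves (c).

    For (b), suppose that $P(I)\ne0$. For each $l$ there is then a set $X_l\in\binom{Y\cup W_l}{w}$ with $Y\setminus X_l=I$ and $\sigma(X_l)=\sigma(Y)$. The $q$ sets
    \[
        I,\quad X_1\setminus Y,\quad\dots,\quad X_r\setminus Y
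    \]
    are pairwise disjoint, and each has size $|I|$ and sum $\sigma(I)$. Their union has size $q|I|$ and sum $q\sigma(I)=0$. Hence (b) holds, and $V$ is rich.
\end{proof}

It remains to choose the rows. In the construction of $R^{(w)}$, every block has size $2q-1$, so each $\xi_i$ takes each of its values with probability at least
\begin{equation}\label{eq:atom}
    \binom{2q-1}{q}^{-1}\ge4^{-(q-1)} .
\end{equation}
Since $0$ is a value of every $\xi_i$, Lemma~\ref{lem:control} shows that $R^{(w)}$ is $4^{-(q-1)^2}$-good. The blocks contain $k+w(q-1)\le2k$ elements in total. By Lemmas~\ref{lem:reduction} and~\ref{lem:columns},
\[
    N_q(k,k)\le4^{(q-1)^2}\cdot2q^{2q(q-1)+1}k\le(2q)^{2q^2}k .
\]
As $M(q,k)\le\max\{2k,N_q(k,k)\}$, Theorem~\ref{thm:general} follows. \qed

\section{Proofs of Theorems~\ref{thm:prime} and~\ref{thm:rows}}\label{sec:sharp}

Both theorems rest on refinements of the two selections made above. We state the three refinements here and prove them in Section~\ref{sec:lemmas}. The lower bounds in Theorem~\ref{thm:rows} are treated in Subsection~\ref{sub:lower}, and the upper bounds in Subsection~\ref{sub:upper}.

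\begin{lemma}\label{lem:columns-prime}
    If $q=p\ge11$ is prime, then $n(p,k)\le8p\,2^{30p}k$.
\end{lemma}

\begin{lemma}\label{lem:rows-prime}
    If $q=p$ is prime, then $R^{(w)}$ is $16^{-(p-1)}$-good.
\end{lemma}

\begin{lemma}\label{lem:rows-few}
    For every $q\ge2$ and $1\le h\le w$, the set $R^{(h)}$ is $6^{-(q-1)^2}\bigl(h/(4k)\bigr)^{q-1}$-good.
\end{lemma}

\subsection{Lower-bound constructions for $N_q(k,j)$}\label{sub:lower}

Suppose first that $0\le j\le q-2$. Let every column equal one fixed vector with $j+1$ ones and $k-1$ zeros. Any $k$ rows contain between $1$ and $q-1$ of the ones, so no column sums to zero on them. Hence $N_q(k,j)=\infty$.

Now let $q-1\le j\le k$, and put $N=\lfloor k^q/(11j^{q-1})\rfloor$. We may assume that $N\ge k$, since $N_q(k,j)\ge k$. Form a $(k+j)\times N$ matrix whose columns are chosen independently and uniformly among the $0$--$1$ vectors with exactly $q-1$ ones. A column sums to zero on a given set of $k$ rows exactly when all its ones lie in the other $j$ rows. This has probability
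\[
    \binom j{q-1}\Big/\binom{k+j}{q-1}\le\Bigl(\frac jk\Bigr)^{q-1}.
\]
The expected number of zero-sum $k\times k$ submatrices is therefore at most
\[
    \binom{k+j}{k}\binom Nk\Bigl(\frac jk\Bigr)^{(q-1)k}
    \le\Bigl(\frac{4eN}{k}\Bigl(\frac jk\Bigr)^{q-1}\Bigr)^k
    \le\Bigl(\frac{4e}{11}\Bigr)^k<1 .
\]
Some outcome has no such submatrix, so $N_q(k,j)\ge N+1>k^q/(11j^{q-1})$.

\subsection{The upper bounds, assuming Lemmas~\ref{lem:columns-prime}, \ref{lem:rows-prime} and~\ref{lem:rows-few}}\label{sub:upper}

Let $p$ be prime. If $p\le7$, then $(2p)^{2p}\le14^{14}<2^{54}$, and Theorem~\ref{thm:prime} follows from Theorem~\ref{thm:general}. If $p\ge11$, then Lemmas~\ref{lem:reduction}, \ref{lem:columns-prime} and~\ref{lem:rows-prime} give
\[
    N_p(k,k)\le16^{p-1}\cdot8p\,2^{30p}k\le2^{35p}k .
\]
Hence $M(p,k)\le2^{35p}k$, and Theorem~\ref{thm:prime} is proved.

For Theorem~\ref{thm:rows}, let $q-1\le j\le k$ and put $h=\min\{w,\lfloor j/(q-1)\rfloor\}$. Then $h\ge1$, $h\ge j/(2q)$, and $k+h(q-1)\le k+j$. Lemmas~\ref{lem:reduction}, \ref{lem:columns} and~\ref{lem:rows-few} give
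\[
    N_q(k,j)\le\Bigl\lceil 6^{(q-1)^2}\Bigl(\frac{8qk}{j}\Bigr)^{q-1}\cdot2q^{2q(q-1)+1}k\Bigr\rceil
    \le C_q\,\frac{k^q}{j^{q-1}}
\]
for a suitable constant $C_q$. Together with Subsection~\ref{sub:lower}, this proves Theorem~\ref{thm:rows}. \qed

\section{The proofs of Lemmas~\ref{lem:columns-prime}, \ref{lem:rows-prime} and~\ref{lem:rows-few}}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:columns-prime}}

In Lemma~\ref{lem:columns}, all the sets $X_l$ had to omit the same part of $Y$ and to have the same sum. We now ask only that each element of $Y$ be omitted a multiple of $p$ times, and that the changes in the sums cancel. The resulting counts $\widehat P(J)$ need not vanish, but they are divisible by a large power of $p$.

Put
\[
    r=2p-1,\qquad u=\binom{3k-1}{k},\qquad d=\Bigl\lfloor\frac w{10}\Bigr\rfloor+1,\qquad m=2^{30p+1}k .
\]
Then $d\le w$, $u\le2^{3k}$ and $k/d<10p$. Hence $w(ru)^{1/d}\le2pw\,2^{30p}=m$. Also $w+rm\le2pm=4p\,2^{30p}k$. By \eqref{eq:halves}, it suffices to show that every sequence $(a_v)_{v\in V}$ in $\Z_p^k$ with $|V|=w+rm$ is rich.

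Represent the coordinates of each $a_v$ by integers in $\{0,\dots,p-1\}$, and let $s_i(X)$ be the integer sum of the $i$th coordinates over $v\in X$. For $\alpha\in\Z_{\ge0}^k$ put
\[
    f_\alpha(X)=\prod_{i=1}^k\binom{s_i(X)}{\alpha_i}.
\]
Exactly $u$ vectors $\alpha$ satisfy $\alpha_1+\dots+\alpha_k<2k$. Apply Proposition~\ref{prop:weights}, with the prime $p$, to the corresponding functions $f_\alpha$.

A \emph{configuration} is a tuple $(X_1,\dots,X_r)$ with $X_l\in\binom{Y\cup W_l}{w}$. Its \emph{weight} is $\prod_l\phi_l(X_l)$. For $y\in Y$, let $n_y$ be the number of indices $l$ with $y\notin X_l$. The configuration is \emph{balanced} if
\[
    \sum_{l=1}^r\bigl(\sigma(X_l)-\sigma(Y)\bigr)=0
    \qquad\text{and}\qquad p\mid n_y\ \text{ for all }y\in Y .
\]
Since $r<2p$, a balanced configuration has $n_y\in\{0,p\}$ for all $y$. Let $P(I)$ be the total weight of the balanced configurations with $\{y:n_y=p\}=I$.

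We verify the conditions of Lemma~\ref{lem:signed}. For $I=\emptyset$ the only configuration is $(Y,\dots,Y)$, so (a) holds. If $P(I)\ne0$, take a balanced configuration counted by $P(I)$. The sets $X_l\setminus Y$ are pairwise disjoint. Their union has size $\sum_l|Y\setminus X_l|=\sum_yn_y=p|I|$, and its sum is
\[
    \sum_{l=1}^r\bigl(\sigma(X_l)-\sigma(Y)\bigr)+\sum_{y\in Y}n_ya_y=0 .
\]
This proves (b). Since $\nu_p(w!)<w/(p-1)\le w/10$, condition (c) will follow once we show that
\begin{equation}\label{eq:valuation}
    \nu_p(\widehat P(J))>w/10\qquad\text{whenever }|J|>w/2 .
\end{equation}

Fix such a set $J$. Let $\Lambda$ be the group ring of $\Z_p^k\times\Z_p^J$ over $\Z_{(p)}$. Write the group multiplicatively, with generators $z_1,\dots,z_k$ and $x_y$ for $y\in J$, and put $z^g=\prod_iz_i^{g_i}$ for $g\in\Z_p^k$. Define
\[
    S_l=z^{-\sigma(Y)}\sum_{X\supseteq Y\setminus J}\phi_l(X)\,z^{\sigma(X)}\prod_{y\in J\setminus X}x_y ,
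\]
where $X$ ranges over $\binom{Y\cup W_l}{w}$. The coefficient of the identity in $S_1\cdots S_r$ is the total weight of the balanced configurations with $n_y=0$ for all $y\notin J$. In other words, it is $\widehat P(J)$.

Let $\fa$ be the ideal generated by the elements $z_i-1$, and let $\fb$ be the ideal generated by the elements $x_y-1$. Put $\ell=|J|-d+1$, so that $\ell\ge|J|-w/10>0$. We claim that
\begin{equation}\label{eq:ideal}
    S_l\in\fa^{2k}+\fb^{\ell}.
\end{equation}
The factor contributed by $y\in J$ to the term of $X$ equals $x_y+(1-x_y)\one[y\in X]$. Expanding the product of these factors gives
\[
    S_l=z^{-\sigma(Y)}\sum_{T\subseteq J}\ \prod_{y\in T}(1-x_y)\prod_{y\in J\setminus T}x_y
    \sum_{X\supseteq(Y\setminus J)\cup T}\phi_l(X)\,z^{\sigma(X)} .
\]
The terms with $|T|\ge\ell$ lie in $\fb^\ell$. If $|T|<\ell$, then $|(Y\setminus J)\cup T|\le w-d$. By the binomial theorem,
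\[
    z^{\sigma(X)}=\sum_\alpha f_\alpha(X)\prod_{i=1}^k(z_i-1)^{\alpha_i}.
\]
After summing over $X$, all terms with $\alpha_1+\dots+\alpha_k<2k$ cancel by \eqref{eq:orth}. Thus the inner sum lies in $\fa^{2k}$, and \eqref{eq:ideal} follows. Multiplying over $l$, we obtain
\begin{equation}\label{eq:product}
    S_1\cdots S_r\in\sum_{i=0}^r\fa^{2ki}\,\fb^{(r-i)\ell}.
\end{equation}

For every group element $x$ we have $x^p=1$, and hence $(x-1)^p\in p\Lambda$. So a product of powers of $n$ elements of the form $x-1$, with exponents $D_1,\dots,D_n$ of sum $D$, is divisible by $p^\kappa$, where
\[
    \kappa=\sum_{t=1}^n\lfloor D_t/p\rfloor\ge\frac{D-(p-1)n}{p}.
\]
We apply this to each summand of \eqref{eq:product}. If $i\ge p/2$, the summand is contained in $\fa^{pk}$. Taking $n=k$, we see that the coefficients of its elements have valuation at least $k/p=w$. If $i\le(p-1)/2$, then $r-i\ge(3p-1)/2$. Taking $n=|J|$, we see that the coefficients have valuation at least
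\[
    \frac1p\Bigl(\frac{3p-1}{2}\Bigl(|J|-\frac w{10}\Bigr)-(p-1)|J|\Bigr)
    =\frac{(p+1)|J|}{2p}-\frac{(3p-1)w}{20p}
    >\frac{(2p+6)w}{20p}>\frac w{10}.
\]
This proves \eqref{eq:valuation}. By Lemma~\ref{lem:signed}, $V$ is rich, as required. \qed

\subsection{Proof of Lemma~\ref{lem:rows-prime}}

Fix $b$. Each block $U_i$ has $2p-1$ elements. Choose a most frequent value of $b$ on $U_i$, let $E_i\subseteq U_i$ be the set of positions with a different value, and put $\rho_i=\min\{p-1,|E_i|\}$. We claim that $\xi_i$ takes at least $\rho_i+1$ values, each with probability at least $4^{-\rho_i}$.

First, $U_i$ contains $\rho_i$ disjoint pairs on each of which $b$ is not constant. If $|E_i|\le p-1$, match $E_i$ into $U_i\setminus E_i$. Otherwise no value occurs $p$ times. In that case, list $U_i$ so that equal values are consecutive, and match position $t$ with position $t+p-1$ for $1\le t\le p-1$. Outside the pairs there remain $2p-1-2\rho_i\ge p-\rho_i$ elements. Fix $p-\rho_i$ of them and add one element from each pair. By Lemma~\ref{lem:classical}(ii), the resulting $p$-sets have at least $\rho_i+1$ different sums.

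If $\rho_i=p-1$, the probability bound is \eqref{eq:atom}. Otherwise $\rho_i=|E_i|$, and $\xi_i$ is determined by $R_i\cap E_i$. For $E\subseteq E_i$, the symmetry and unimodality of binomial coefficients give
\[
    \Pr(R_i\cap E_i=E)=\frac{\binom{2p-1-\rho_i}{p-|E|}}{\binom{2p-1}{p}}
    \ge\frac{\binom{2p-1-\rho_i}{p}}{\binom{2p-1}{p}}
    =\prod_{t=0}^{\rho_i-1}\frac{p-1-t}{2p-1-t}.
\]
The fractions $(p-1-t)/(2p-1-t)$ decrease with $t$, and their product over $0\le t\le p-2$ is $\binom{2p-1}{p}^{-1}\ge4^{-(p-1)}$. Hence the product of the first $\rho_i$ of them is at least $4^{-\rho_i}$. This proves the claim.

If $\sum_i\rho_i<p-1$, then all the $\xi_i$ vanish simultaneously with probability at least $4^{-(p-1)}$. Otherwise, choose a minimal set $B$ of indices with $\sum_{i\in B}\rho_i\ge p-1$. Then $\sum_{i\in B}\rho_i\le2(p-1)$. By the claim and Lemma~\ref{lem:classical}(ii), the sum $\sum_{i\in B}\xi_i$ takes every value in $\Z_p$, each with probability at least $4^{-2(p-1)}$. Conditioning on the remaining $\xi_i$ gives $\Pr(\sum_i\xi_i=0)\ge16^{-(p-1)}$. \qed

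\subsection{Proof of Lemma~\ref{lem:rows-few}}

Fix $b$, and apply Lemma~\ref{lem:control} with $g=0$ to the sets of values of $\xi_1,\dots,\xi_h$. Let $B$ be the resulting set of at most $q-1$ indices, and condition on the sets $R_i$ with $i\notin B$. For $i\in B$ there are then $(q-1)$-sets $O_i\subseteq U_i$ such that the choices $R_i=U_i\setminus O_i$ make $\sum_{i=1}^h\xi_i$ equal to zero.

For $i\in B$, generate $R_i$ in two steps. First split $U_i$ uniformly at random into $q-1$ parts whose sizes differ by at most one. Then delete a uniformly random element from each part. By symmetry, the remaining set is uniformly distributed, as required. The probability that $O_i$ has exactly one element in each part is at least
\[
    \Bigl\lfloor\frac{|U_i|}{q-1}\Bigr\rfloor^{q-1}\Big/\binom{|U_i|}{q-1}\ge(2e)^{-(q-1)}\ge6^{-(q-1)} .
\]
With probability at least $6^{-(q-1)^2}$, this happens for all $i\in B$. Condition on partitions for which it does.

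The values of $b$ on the deleted elements are now independent, and the total that they must have is attainable. Every part has size at most $|U_i|\le2k_i\le4k/h$. So each of these variables takes each of its values with probability at least $h/(4k)$. A second application of Lemma~\ref{lem:control} shows that the required total occurs with probability at least $(h/(4k))^{q-1}$. Multiplying the two bounds proves the lemma. \qed

\end{document}
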